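\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A water wave problem up to the critical dimension]{One-dimensional symmetry for a water wave problem up to the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weighted Dirichlet-to-Neumann problem for which Cinti, Miraglio and Valdinoci proved one-dimensional symmetry in dimension $n=3$. We show that bounded minimizers are one-dimensional for $n\le7$, with no structural assumption on the nonlinearity, and that this fails for $n\ge8$. Bounded monotone solutions are one-dimensional for $n\le8$ whenever their limit profiles are. For double-well potentials we also classify all bounded stable solutions for $n=3$, and hence all bounded monotone solutions for $n=4$.
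\end{abstract}
\maketitle

\section{Introduction}

\subsection{The water wave model and its Dirichlet to Neumann operator}
Fix $a\in(-1,1)$, and let an ideal fluid of density $y^a$ fill the slab $\R^n\times(0,1)$, where $y$ is the depth. If the bottom is impenetrable and the flux through the surface is a function of the velocity potential $v$, then
\begin{equation}\label{main}
\begin{cases}
\operatorname{div}(y^a\nabla v)=0&\text{in }\R^n\times(0,1),\\
-y^av_y=f(v)&\text{on }\{y=0\},\\
v_y=0&\text{on }\{y=1\}.
\end{cases}
\end{equation}
The trace $u=v(\cdot,0)$ solves $\mathcal L_au=f(u)$, where $\mathcal L_a$ is the Dirichlet to Neumann operator of the slab. This operator resembles $(-\Delta)^{(1-a)/2}$ at high frequencies and $-\Delta$ at low ones \cite{MV}. As in \cite{CMV}, we always assume $f\in C^{1,\gamma}(\R)$ with $\gamma>\max\{0,-a\}$. A solution is \emph{one-dimensional} if $v(x,y)=v_0(\omega\cdot x,y)$ for some $\omega\in S^{n-1}$.

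De la Llave and Valdinoci \cite{DllV} proved that bounded monotone solutions are one-dimensional when $n=2$ and $a=0$. Cinti, Miraglio and Valdinoci \cite{CMV} proved the same, for all $a$ and $f$, for stable solutions when $n=2$, and for minimizers and monotone solutions when $n=3$. They left open the case of stable solutions for $n=3$; see also the survey \cite{DMV}. We know of no later improvement for \eqref{main}.

\subsection{Connection with the conjecture of De Giorgi}
For the equation $-\Delta u=u-u^3$, Savin \cite{S1} classified minimizers for $n\le7$, and monotone solutions with limits $\pm1$ for $n\le8$. Liu, Wang and Wei \cite{LWW}, building on \cite{PW}, found nonplanar minimizers for $n=8$. Fractional versions of Savin's theorem are in \cite{S3,DSV}. These works concern double-well potentials and homogeneous operators.

Stable solutions of the local equation in $\R^3$ were classified in 2026, independently in \cite{L1} and \cite{CFFFS}, following the strategy of \cite{CFFS}. For $n\le7$ they are classified in \cite{L2} under an energy bound. The preprint \cite{OAI} does so without that bound for the quartic potential, and deduces De Giorgi's conjecture for $n\le8$. This theory relies on tools specific to the local equation, such as Modica's inequality \cite{Mo} and the Wang--Wei estimates for interacting layers, and it does not apply to \eqref{main}.

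\subsection{Variational formulation}
Let $G'=-f$ and $C_R(x)=B_R(x)\times[0,1]$. For $b=b(y)$ and $U\subset\R^n$ we set
\begin{gather*}
W(b)=\frac12\int_0^1y^ab_y^2\,dy+G(b(0)),\\
\E(v,U)=\int_U\Big(\frac12\int_0^1y^a|\nabla_xv|^2\,dy+W(v(x,\cdot))\Big)dx.
\end{gather*}

\begin{definition}
A bounded solution $v$ of \eqref{main} is a \emph{minimizer} if $\E(v,B_R)\le\E(w,B_R)$ for all $R$ and all bounded $w$ equal to $v$ on $\partial B_R\times(0,1)$. It is \emph{stable} if
\[
\int_{\{y=0\}}f'(u)\xi^2\,dx\le\int y^a|\nabla\xi|^2\,dx\,dy\qquad\text{for all }\xi\in C^1_0(\R^n\times[0,1]).
\]
It is \emph{monotone} if $u_{x_n}>0$. In that case its \emph{limit profiles} are its limits as $x_n\to\pm\infty$.
\end{definition}

\subsection{Main results}
In the first two theorems $f$ is arbitrary. The minima of $G$ may be degenerate to any order, and there may be infinitely many of them.

\begin{theorem}[\textbf{Minimizers}]\label{A}
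If $n\le7$, every bounded minimizer of \eqref{main} is one-dimensional.
\end{theorem}

\begin{theorem}[\textbf{Monotone solutions}]\label{B}
If $n\le8$, every bounded monotone solution of \eqref{main} whose two limit profiles are one-dimensional (for instance, constant) is one-dimensional.
\end{theorem}

Limit profiles are stable. By \cite[Corollary 1.4]{CMV}, the hypothesis of Theorem \ref{B} therefore holds whenever each profile depends on at most two horizontal variables. It is automatic for $n=3$, so Theorems \ref{A} and \ref{B} contain the main theorem of \cite{CMV}.

We say that $f$ is of \emph{double-well type} if it is smooth, has exactly three zeros $-1<z_0<1$, and satisfies $f'(\pm1)<0<f'(z_0)$ and $G(-1)=G(1)$. For such $f$ we settle the case left open in \cite{CMV}. No energy bound and no condition at infinity is assumed.

\begin{theorem}[\textbf{Stable solutions}]\label{C}
Let $f$ be of double-well type. Every bounded stable solution of \eqref{main} with $n=3$, and every bounded monotone solution with $n=4$, is one-dimensional.
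\end{theorem}

Finally, the dimension in Theorem \ref{A} is optimal for every $a$.

\begin{theorem}[\textbf{Sharpness}]\label{D}
Let $f$ be odd and of double-well type. For every $n\ge8$, problem \eqref{main} has a bounded minimizer that is not one-dimensional.
\end{theorem}

We do not obtain the full analogue of De Giorgi's conjecture. Stable solutions for $4\le n\le7$ and monotone solutions with unrestricted profiles for $5\le n\le8$ remain unclassified. We also do not know whether Theorem \ref{C} holds for arbitrary $f$.

\subsection{Technical comments and strategy of the proofs}
Theorems \ref{A} and \ref{B} use Savin's method of sliding radial barriers and measuring the contact set \cite{S1,S2}. Since we have no decay rate at the wells, we construct the barriers by weighted minimization. We must also exclude wells inside the range of $v$, which Modica's inequality would do at once for the local equation. A two-point maximum principle, in the spirit of Andrews and Xiong \cite{AX}, reduces the problem to solutions with a highest and a lowest transition. The improvement of flatness then forces these two transitions to coincide.

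For Theorem \ref{C} we take from \cite{CFFS,CFFFS,L1} the idea of isolating a bounded cluster of bad points and applying Pogorelov's Gauss--Bonnet argument \cite{Po} to a level set. We treat the interaction between sheets differently. Once stability is written in Birman--Schwinger form, a convexity argument shows that the interaction has a favorable sign. No curvature or separation estimates are then needed.

Theorem \ref{D} follows the barrier approach of \cite{PW,LWW}, with a variant of the subcalibration of \cite{DP}.

\subsection{Organization of the paper}
\begin{itemize}
\item Section 2 contains regularity and comparison results.
\item Section 3 gives the reduction to a highest and a lowest transition.
\item Section 4 constructs the barriers and proves flatness at infinity.
\item Section 5 proves Theorems \ref{A} and \ref{B}.
\item Sections 6 and 7 prove Theorems \ref{C} and \ref{D}.
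\end{itemize}

\section{Regularity and comparison results for solutions to \eqref{main}}

Write $\Delta_aw=y^{-a}\operatorname{div}(y^a\nabla w)$. We use the standard theory \cite{FKS}, \cite[Section 4]{CS} for the linear problem
\[
\operatorname{div}(y^aJ\nabla w)=y^ah,\qquad -y^aw_y|_{y=0}=dw,\qquad w_y|_{y=1}=0,
\]
where $d,h$ are bounded and $J=J(x)$ is Lipschitz and lies between positive constants. Solutions satisfy local H\"older estimates. If $w\ge0$ in $C_{2R}$, then Harnack's inequality $\sup_{C_R}w\le C(\inf_{C_R}w+\|h\|_\infty)$ holds. A nonnegative supersolution that vanishes somewhere, possibly at $y=0$ or $y=1$, vanishes identically.

For a bounded solution of \eqref{main}, the functions $v$, $\nabla_xv$ and $y^av_y$ are bounded and uniformly continuous (see also \cite[Section 2]{CMV}). Moreover $v$ is analytic in the open slab and is determined by $u$. Uniformly bounded families of solutions are locally precompact, and minimality and stability pass to limits. We often pass to subsequences without saying so.

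A solution with values in a compact interval $I$ is \emph{minimal in $I$} if it minimizes among competitors with values in $I$. We then normalize $\min_IG=0$, and call the zeros of $G$ in $I$ \emph{wells}. We shall use
\begin{equation}\label{lattice}
\E(\max\{v,w\})+\E(\min\{v,w\})=\E(v)+\E(w),
\end{equation}
and the bound $(\operatorname{osc}b)^2\le C\int_0^1y^ab_y^2\,dy$.

\begin{lemma}\label{floor}
Let $v$ be minimal in $I$, let $\alpha$ be a well, and let $\alpha\le\tau\in I$. If $v\le\tau$ in $C_R$, with $R\ge2$, then there is $b=b(y)$ such that
\[
\alpha\le b\le\tau,\qquad W(b)\le C/R,\qquad v\le b\ \text{ in }C_{R/2}.
\]
Moreover, $\inf v$ and $\sup v$ are wells.
\end{lemma}

\begin{proof}
Minimize $\E(\cdot,B_R)$ among functions with values in $[\alpha,\tau]$ that equal $\tau$ outside $B_R$. By \eqref{lattice} there is a largest minimizer $\psi$, and $\max\{v,\psi\}$ is a minimizer in $B_R$ too. Hence $v\le\psi$ there.

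Given a half-space containing $0$, replace $\psi$ by the minimum of $\psi$ and its reflection in the half-space, and by their maximum outside. This gives another minimizer, which must lie below $\psi$. So $\psi$ is radial and nondecreasing in $|x|$. Since $\E(\psi,B_R)\le CR^{n-1}$, we can take $b=\psi(r,\cdot)$ for some $r\in(R/2,R)$.

Suppose that some well is at most $\sup v$, and let $\alpha$ be the largest such well. Take $\tau=\sup v$ and let $R\to\infty$. Then $b\to\alpha$ uniformly, so $\sup v=\alpha$. Symmetrically, if some well is at least $\inf v$, then $\inf v$ is a well. One of the two premises holds, and its conclusion implies the other premise.
\end{proof}

The monotone case of the next lemma is the argument of \cite{AAC,JM}.

\begin{lemma}\label{Hlemma}
Let $v$ be nonconstant and as in Theorem \ref{A} or \ref{B}. Put $m=\inf v$ and $M=\sup v$. Then
\begin{equation}\label{H}
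v\text{ is minimal in }[m,M]\qquad\text{and}\qquad f(m)=f(M)=0.
\end{equation}
\end{lemma}

\begin{proof}
For a minimizer, apply Lemma \ref{floor} with $I=[m-1,M+1]$.

In the monotone case $v$ is strictly increasing in $x_n$. Each profile is stable and one-dimensional, hence constant or strictly monotone \cite[Theorem 1.3]{CMV}. So $m$ and $M$ are limits of solutions, and they are zeros of $f$. Let $w$ minimize $\E(\cdot,B_R)$ among functions with values in $[m,M]$ and the lateral data of $v$. Then $w$ is a solution, and $m<w<M$.

The upper profile $\overline v$ lies strictly above $w$. This is clear if $\overline v\equiv M$. Otherwise, slide $\overline v$ from a position where it is close to $M$ on $C_R$, and use the strong maximum principle. Sliding $v(x+te_n,y)$ from $t=+\infty$ to $t=0$ now gives $w\le v$. Similarly $w\ge v$.
\end{proof}

\emph{Until the end of Section 5 we assume \eqref{H} and $n\ge2$.} Thus $m<v<M$, and $m,M$ are wells. The extension of $G$ by zero outside $[m,M]$ is nonnegative and $C^{1,1}$, so $\sqrt G$ is Lipschitz. Hence, for values in $[m,M]$,
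\begin{equation}\label{sqrt}
f^2\le CG,\qquad G(b(y))\le CW(b)\quad\text{for all }y.
\end{equation}

A \emph{gap} is a component $(\alpha,\beta)$ of $\{G>0\}\cap[m,M]$. A \emph{layer} for this gap is a solution $g(t,y)$ with $n=1$, with $g_t>0$ and with limits $\alpha,\beta$. For $w=w(t,y)$ put
\[
e(w)=\frac12\int_0^1y^aw_t^2\,dy+W(w(t,\cdot)),\qquad \bar w=(1+a)\int_0^1y^aw\,dy .
\]
A \emph{path} from $\alpha$ to $\beta$ is a function with values in $[\alpha,\beta]$ that equals $\alpha$ for $t\ll0$ and $\beta$ for $t\gg0$. On a bounded interval, increasing rearrangement in $t$ does not increase $\int e(w)$. For the term in $w_y$ this holds because rearrangement is an $L^2$ contraction.

\begin{lemma}\label{oned}
Let $(\alpha,\beta)$ be a gap containing $\tau$, and let $\sigma$ be the infimum of the energies of paths from $\alpha$ to $\beta$. Then $\sigma>0$. Let $w_k$ be functions on intervals $I_k$ with values in $[\alpha,\beta]$.
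\begin{enumerate}
\item[(i)] If $\bar w_k$ tends to $\alpha$ at one endpoint and to $\beta$ at the other, then $\liminf\int e(w_k)\ge\sigma$.
\item[(ii)] Suppose that $w_k$ is nondecreasing, $I_k\to\R$, and $\bar w_k(t_k)=\tau$ with $t_k$ bounded. Let $0\le J_k\to1$ locally uniformly, and suppose $\limsup\int J_ke(w_k)\le\sigma$. Then a subsequence converges to a layer $g$ of energy $\sigma$, and $J_ke(w_k)\to e(g)$ in $L^1(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sqrt}, $e(w)\ge c(\bar w_t^2+G(\bar w))$, so $\sigma>0$. Let $g$ be nondecreasing on $\R$, with values in $[\alpha,\beta]$, finite energy and $\bar g(0)=\tau$. Then $W(g(t,\cdot))\to0$ along sequences $t\to\pm\infty$, and these slices tend to $\beta$ and $\alpha$. Joining them linearly to the constants gives $\int e(g)\ge\sigma$.

For (i), rearrange, center where the mean is $\tau$, and take a weak limit, extended by constants if necessary. In (ii) the weak limit has energy at least $\sigma$. So no energy is lost, and the convergence is strong. The limit minimizes, hence is a solution, and $g_t>0$ by the strong maximum principle.
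\end{proof}

\begin{lemma}\label{mono}
Let $\tilde f=-\tilde G'$ be Lipschitz on $[c,M]$, with $\tilde f(c)\ge0=\tilde f(M)$. Let $J$ be smooth on $[0,L]$ and positive on $(0,L]$, and put $\kappa=J'/J$. Consider the nondecreasing functions $\varphi(t,y)$ with values in $[c,M]$ and $\varphi(L,\cdot)=M$. Assume either that $J(0)>0$, and then impose $\varphi(0,\cdot)=c$, or that $J$ is a multiple of $t^n$ near $0$. A nonconstant local minimizer in this class of $\int Je(\varphi)$, with potential $\tilde G$, satisfies on $(0,L)$
\begin{equation}\label{ode}
\Delta_a\varphi+\kappa\varphi_t=0,\quad -y^a\varphi_y|_{y=0}=\tilde f(\varphi),\quad\varphi_y|_{y=1}=0,\quad\varphi_t>0.
\end{equation}
\end{lemma}

\begin{proof}
Take $\Lambda>\operatorname{Lip}\tilde f$. Let $\chi$ solve the linear problem with the same interior equation, the same conditions at $t=0,L$ and $y=1$, and with $-y^a\chi_y+\Lambda\chi=\tilde f(\varphi)+\Lambda\varphi$ at $y=0$. Then $c\le\chi\le M$.

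The function $\omega=J\chi_t$ solves $\operatorname{div}(y^aJ^{-1}\nabla\omega)=0$. It satisfies $-y^a\omega_y+\Lambda\omega\ge0$ at $y=0$, and $\omega\ge0$ at $t=0,L$. So $\omega\ge0$, and $\chi$ belongs to our convex class. The derivative of the energy at $\varphi$ in the direction $\chi-\varphi$ is
\[
-\int Jy^a|\nabla(\chi-\varphi)|^2-\Lambda\int_{\{y=0\}}J(\chi-\varphi)^2 .
\]
Hence $\chi=\varphi$. The strong maximum principle gives $\omega>0$.
\end{proof}

\section{Reduction to a highest and a lowest transition}

Wells may accumulate at $m$ or at $M$. The next result removes this difficulty.

\begin{proposition}\label{reduce}
Suppose that $(m,M)$ contains a well. Then there are gaps $(\alpha^\pm,\beta^\pm)$ with $\beta^-\le\alpha^+$, and a limit $v_\infty$ of translates of $v$, such that $\inf v_\infty=\alpha^-$ and $\sup v_\infty=\beta^+$.
\end{proposition}

\begin{proof}
\emph{Step 1: profiles.} Let $\varphi=\varphi_k$ be a minimizer in Lemma \ref{mono} with $\tilde f=f$, $c=m$, $L=k$ and $J=e^{t^2/k^3}$. Then $\kappa$ is strictly increasing, and $\kappa\to0$, $J\to1$ uniformly. Extended by constants, the $\varphi_k$ form a minimizing sequence of paths from $m$ to $M$. For any well $c$, so do the paths
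\[
\min\{\varphi_k(t,y),c\}+\max\{\varphi_k(t-1,y),c\}-c,
\]
which have the same energy. Every limit of translates of a minimizing sequence is a solution on $\R$, and a solution that is constant on an open set is constant. Hence a nonconstant limit of translates of $\varphi_k$ never takes the value of a well. Having finite energy, it is a layer.

\emph{Step 2: a two-point function.} Let $\mathcal H$ be the compact set of limits of translates of $v$. For $w\in\mathcal H$ and $X=(x,y)$, define $z(X)\in[0,k]$ by $w(X)=\varphi(z(X),y)$. Set
\[
D_k=\max\big\{z(X_2)-z(X_1)-|x_2-x_1|\ :\ w\in\mathcal H,\ X_1,X_2\big\}.
\]
Choose two points at which $u$ lies on opposite sides of a well. Step 1 then shows that $D_k\to\infty$. We claim that, for large $k$, the maximum is attained with $x_1=x_2$.

Fix $k$ and put $p(y)=y^{1-a}/(1-a)-y^2$. Define $z^\pm$ like $z$, from the functions $w\pm\e p$ truncated to $[m,M]$. Maximize $z^+(X_2)-z^-(X_1)-|x_2-x_1|$. As $\e\to0$, maximizers converge to a maximizer for $D_k$, for which $m<w<M$. So for small $\e$ the truncation is inactive, the values $t_1=z^-(X_1)$ and $t_2=z^+(X_2)$ stay in a compact subset of $(0,k)$, and $t_2-t_1\ge1$.

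As functions of $y$, $\varphi(t_2,\cdot)$ touches $w(x_2,\cdot)+\e p$ from above at $y_2$, and $\varphi(t_1,\cdot)$ touches $w(x_1,\cdot)-\e p$ from below at $y_1$. We have $p(0)=0$, $y^ap'|_{y=0}=1$ and $p'(1)=-1$. The boundary conditions therefore force $y_1,y_2\in(0,1)$.

Suppose $x_1\ne x_2$. At the two points $|\nabla_xz^\pm|=1$, $z^\pm_y=0$ and $z^+_{yy}\le0\le z^-_{yy}$. Moving $x_1$ and $x_2$ together gives $\Delta_xz^+(X_2)\le\Delta_xz^-(X_1)$. By \eqref{ode}, at these points
\[
\mp2(1+a)\e=\Delta_a(w\pm\e p)=\varphi_t\,\big(\Delta_xz^\pm+z^\pm_{yy}-\kappa(z^\pm)\big).
\]
Thus $\kappa(t_2)\le\kappa(t_1)+C_k\e$, which is false for small $\e$. This proves the claim.

After a translation we have $v_k\in\mathcal H$, levels $y_1,y_2$, and $t_2-t_1=D_k$, with
\begin{equation}\label{trap}
\varphi(t_1-|x|,y)\le v_k(x,y)\le\varphi(t_2+|x|,y),\qquad v_k(0,y_i)=\varphi(t_i,y_i).
\end{equation}

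\emph{Step 3: the limit.} Now extend $\varphi$ and $f|_{[m,M]}$ by repeated odd reflection, and $J$ by even reflection. Then \eqref{trap} remains true, and $\varphi_t>0$ satisfies Harnack's inequality on all of $\R$. Put $N_k=\varphi(t_2,0)-\varphi(t_1,0)$, which is comparable to $\varphi(t_2,y)-\varphi(t_1,y)$ for every $y$.

The function $\varphi(t_2+2+x\cdot e_1,y)-v_k$ is nonnegative in $C_1$. It is at most $C\varphi_t(t_2,0)$ at $(0,y_2)$, and at least $cN_k$ at $(0,y_1)$. Harnack's inequality gives $N_k\le C\varphi_t(t_2,0)$, and the same argument works at $t_1$. Since $t_2-t_1\ge1$, the reverse bounds hold too:
\begin{equation}\label{Nk}
cN_k\le\varphi_t(t_i,0)\le CN_k,\qquad i=1,2.
\end{equation}

Suppose $N_k\to0$. Then $v_k$ and $\varphi(t_i+\cdot,\cdot)$ converge locally to one constant $c_*$. Let $\mu_0<\mu_1\le\dots$ and $\chi_0>0,\chi_1,\dots$ be the eigenvalues and eigenfunctions of
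\[
-y^{-a}(y^a\chi')'=\mu\chi,\qquad -y^a\chi'|_{y=0}=f'(c_*)\chi(0),\qquad\chi'(1)=0.
\]
The $j$-th coefficient of a solution of the problem linearized at $c_*$ solves $\Delta h=\mu_jh$. The functions $\varphi_t(t_i+\cdot,\cdot)/N_k$ converge to positive solutions of that problem. By Harnack's inequality these are comparable to their coefficients of index $0$. So $\mu_0\ge0$, and they are bounded by $C(1+|t|)e^{\sqrt{\mu_0}|t|}$.

By \eqref{trap}, the functions $(v_k-\varphi(t_1+x\cdot e_1,y))/N_k$ then converge to a solution $w$ of the linearized problem with $|w|\le C(1+|x|)^2e^{\sqrt{\mu_0}|x|}$. Taking spherical means shows that its coefficients of index $j\ge1$ vanish. Thus $w=h(x)\chi_0(y)$. But $w(0,\lim y_1)=0<w(0,\lim y_2)$, a contradiction.

So $N_k\ge c$. By \eqref{Nk} and Step 1, the profiles centered at $t_1$ and $t_2$ converge to layers, for gaps $(\alpha^-,\beta^-)$ and $(\alpha^+,\beta^+)$. Since $D_k\to\infty$, we have $\beta^-\le\alpha^+$. By \eqref{trap}, the limit $v_\infty$ of $v_k$ has infimum in $[\alpha^-,\beta^-)$ and supremum in $(\alpha^+,\beta^+]$. Both are wells, by Lemma \ref{floor}.
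\end{proof}

\section{Barriers and flatness at infinity}

Here and in Proposition \ref{improve} we assume, besides \eqref{H}, that
\begin{equation}\label{gaps}
\text{there are gaps }(m,\beta)\text{ and }(\alpha,M),\text{ possibly equal.}
\end{equation}
Fix $\tau_-\in(m,\beta)$ and $\tau_+\in(\alpha,M)$, with $\tau_-=\tau_+$ if the gaps are equal. Put
\[
A^+=\{u\ge\tau_+\},\qquad A^-=\{u\le\tau_-\},\qquad v^+=\max\{v,\alpha\},
\]
and translate so that $u(0)=\tau_+$. We state the lemmas for the upper gap, whose transition energy is $\sigma$. The lower gap is symmetric. We often omit the index $k$ of a sequence.

Harnack's inequality for $M-v$ shows that $v\le\tau'$ outside $A^+\times[0,1]$, for some $\tau'<M$. So Lemma \ref{floor} and \eqref{sqrt} give constants $c_R\ge\alpha$, with $c_R\to\alpha$ and $G(c_R)\le C/R$, such that
\begin{equation}\label{fl}
B_R(x)\cap A^+=\emptyset\quad\Longrightarrow\quad v\le c_R\ \text{ in }C_{R/2}(x).
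\end{equation}

\begin{lemma}\label{barrier}
For each $\delta\in(0,1)$ there is $T>1$ with the following property. Let $\rho\to\infty$, $R/\rho\to\infty$ and $c=c_R$. Then eventually there is $\psi:[0,2\rho]\times[0,1]\to[c,M]$, with $\psi(2\rho,\cdot)=M$, that solves \eqref{ode} with
\[
\kappa(r)=\frac nr\ \text{ if }|r-\rho|\ge T+1,\qquad -\frac\delta\rho\le\kappa(r)\le\frac{2n}\rho\ \text{ otherwise}.
\]
Here $\tilde f\ge f$, with equality above a level $\alpha+o(1)$. Along a subsequence, $\psi(\rho+\cdot,\cdot)$ converges to a layer for $(\alpha,M)$.
\end{lemma}

\begin{proof}
By Lemma \ref{oned}(ii) we can choose $T$ so that $\int_{|t|>T}e(g)<\delta\sigma/(8n)$ for all layers $g$ of energy $\sigma$ with $\bar g(0)=\tau_+$. Take $\kappa$ smooth as in the statement, with $\kappa=-\delta/\rho$ for $|r-\rho|\le T$, and normalize $J(\rho)=1$.

Put $\tilde f(s)=\max\{f(s),-\Lambda(s-c)\}$, with $\Lambda>2\operatorname{Lip}f$, and let $\tilde G(M)=0$. Then $\tilde f=f$ for $s\ge c+C|f(c)|$. By \eqref{sqrt}, $0\le\tilde G-G\le Cf(c)^2=o(1/\rho)$.

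Minimize as in Lemma \ref{mono}, under the additional constraints
\[
\bar\psi(\rho)\le\tau_+\le\bar\psi(\rho+3T).
\]
Since $\rho G(c)\to0$, almost optimal paths truncated below at $c$ show that the minimum is at most $\sigma+o(1)$. So Lemma \ref{oned}(ii) applies to $\psi(\rho+\cdot,\cdot)$ and gives a layer $g$.

Move $\psi$ to the right along the field $X=\min\{1,2r/\rho,4-2r/\rho\}$. The derivative of the energy is
\[
\int J\Big(\kappa X\,e(\psi)+X'\Big[e(\psi)-\int_0^1y^a\psi_r^2\,dy\Big]\Big)dr .
\]
We have $|X'|+|\kappa X|\le C/\rho$, and $X'=0$ for $|r-\rho|<\rho/2$. By the $L^1$ convergence of the energy densities and the choice of $T$, this derivative is eventually negative if $\bar\psi(\rho)=\tau_+$, and positive if $\bar\psi(\rho+3T)=\tau_+$. Moving right is allowed in the first case, and moving left in the second. So neither constraint is active, and Lemma \ref{mono} applies.
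\end{proof}

Extend $\psi$ by $M$ for $r>2\rho$, and put $\psi_p(x,y)=\psi(|x-p|,y)$. We call $p\in\R^n$ \emph{admissible} if $v\le\psi_p$. If also $v(x,y)=\psi_p(x,y)$ for some $y$, we call $x$ a \emph{contact point} for $p$.

Where $r<2\rho$ and $|r-\rho|>T+1$, we have $\Delta_a\psi_p=-\psi_r/r<0$, so no contact occurs. Near $r=\rho$ we have $\Delta_a\psi_p=O(1/\rho)$ and $\tilde f(\psi)=f(\psi)$. By Harnack's inequality, a contact point therefore satisfies, for each fixed $L$,
\begin{equation}\label{contact}
\big||x-p|-\rho\big|\le T+1,\qquad 0\le\psi_p-v\le C_L/\rho\ \text{ in }C_L(x).
\end{equation}
In particular, $v$ converges to a layer around contact points.

\begin{lemma}\label{density}
If $R=\dist(x_0,A^+)$ is large, then $\E(v^+,B_{2R}(x_0))\ge cR^{n-1}$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence, this energy is $o(\rho^{n-1})$ for some $\rho\to\infty$ with $\rho=o(R)$. Use Lemma \ref{barrier} with $\delta=1/2$. Let $z\in A^+$ be nearest to $x_0$. By \eqref{fl}, the centers $x_0+q$ with $q\perp z-x_0$ and $|q|\le\rho/2$ are admissible. The centers $z+q$ are not. So each segment from $x_0+q$ to $z+q$ contains a center with a contact point.

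Suppose that two such centers $p_1,p_2$ have contact points within distance $2$. Near these points $\psi_r(\cdot,1/2)\ge c$. So \eqref{contact} gives $|x-p_1|-|x-p_2|=O(1/\rho)$ on a unit ball. The Hessian of this function is $O(1/\rho)$, hence so is its gradient, and $|p_1-p_2|\le C$. We thus find $c\rho^{n-1}$ disjoint unit balls centered at contact points. Each carries a fixed amount of energy, a contradiction.
\end{proof}

Let $\Theta(l)$ be the least $\theta\ge0$ for which there is a unit vector $\omega$ with
\begin{equation}\label{flat}
\pm\,\omega\cdot x\ge-\theta\,(1+|x|/l)^{3/2}\qquad\text{for all }x\in A^\pm .
\end{equation}
The function $\Theta$ is nondecreasing.

\begin{proposition}\label{blow}
Assume that $n\le7$, or that $n=8$ and $v_{x_8}\ge0$. Then $\Theta(l)=o(l)$ as $l\to\infty$.
\end{proposition}

\begin{proof}
Take a sequence $l\to\infty$. We first recall the Modica--Mortola argument \cite{Mo2}. Let $w_l$ take values in $[\alpha,M]$, with $l^{1-n}\E(w_l,lU)$ bounded for each bounded open set $U$. By \eqref{sqrt}, a subsequence of $\bar w_l(l\,\cdot)$ converges in $L^1_{\rm loc}$ to a function equal to $\alpha$ on some set $F$ and to $M$ elsewhere. Lemma \ref{oned}(i) and slicing by lines give
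\begin{equation}\label{liminf}
\liminf l^{1-n}\E(w_l,lU)\ge\sigma\Per(F,U).
\end{equation}

Let $D$ be a smooth bounded domain. Compose almost optimal paths with the signed distance to $l\,\partial D$. This gives functions $\phi_l$ which equal $\alpha$ in $lD$ and $M$ outside, except within distance $o(l)$ of $l\,\partial D$. By minimality and \eqref{lattice},
\begin{equation}\label{upper}
\E(\max\{v,\phi_l\},\R^n)\le\E(\phi_l,\R^n)=(\sigma\Per(D)+o(1))\,l^{n-1}.
\end{equation}
In particular, compactness applies to $v^+$. Let $S^+$ be the set where its limit is $\alpha$. Then $\Per(S^+\cap D)\le\Per(D)$, first for smooth $D$ and by approximation for all bounded $D$. Taking $D=(S^+\cup D_0)\cap B_r$ shows that $S^+$ is \emph{outward minimizing}: adding a bounded set $D_0$ does not reduce its perimeter. Likewise the set $S^-$ where the limit of $\min\{v,\beta\}$ is $\beta$ is outward minimizing. It contains $P=\R^n\setminus S^+$.

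We claim that an open ball $D$ contained in $S^+$, up to a null set, contains no limit point of $A^+/l$. By \eqref{liminf} and \eqref{upper}, $\E(v^+,lD')=o(l^{n-1})$ for $D'\Subset D$. Suppose that there is a limit point $\xi\in D$, and fix a small $\eta>0$. The Hardy--Littlewood inequality gives points $x_l\in B_{\eta l}(l\xi)$ with $\overline{v^+}(x_l)\to\alpha$ and
\[
\sup_{r\le4\eta l}r^{-n}\E(v^+,B_r(x_l))=o(1/l).
\]
Then $v^+\to\alpha$ locally uniformly around $x_l$. So $R=\dist(x_l,A^+)\to\infty$, while $R\le2\eta l$. This contradicts Lemma \ref{density}, and proves the claim. The same holds for $S^-$ and $A^-$.

Among the sets that contain $P$ and agree with it outside $B_j$, let $H_j$ be a perimeter minimizer of least volume in $B_j$. Since $S^+$ is outward minimizing, submodularity of the perimeter shows that $H_j$ minimizes in $B_j$ without constraint. It also shows that $H_j$ lies in every outward minimizing set containing $P$. A limit $H$ of the $H_j$ is therefore an entire minimizer with the same property, and $P\subset H\subset S^-$. If $v_{x_n}\ge0$, then $P\subset H-te_n$ for $t>0$, so $H\subset H-te_n$.

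By the Bernstein theorem \cite[Chapter 17]{Gi}, $H$ is empty, the whole space, or a half-space. (For $n=8$, a tangent cone at infinity is smooth away from $0$, and the last component of its normal is a nonnegative Jacobi field of degree zero. So the cone is flat or a cylinder, and a cylinder is smooth at $0$ too.) The limit points of $A^+/l$ avoid the interior of $\R^n\setminus H$, and those of $A^-/l$ avoid the interior of $H$. Since $0$ is a limit point of both, $H=\{\omega\cdot x>0\}$ for some $\omega$.

Hence \eqref{flat} holds in each ball $B_{Ll}$ with $\theta=o(l)$. Outside that ball it holds trivially with $\theta=l/\sqrt L$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

\begin{proposition}\label{improve}
Assume \eqref{H} and \eqref{gaps}. Suppose that \eqref{flat} holds along a sequence with $l\to\infty$, $\theta=o(l)$ and $\inf\theta>0$. Then eventually $\Theta(l/200)\le\theta/400$. If the two gaps are different, then also $\theta\to\infty$.
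\end{proposition}

\begin{proof}
It suffices to argue along a subsequence. Rotate so that $\omega=e_n$, and write $x=(x',x_n)$. We may assume that the sets $\{(x'/l,x_n/\theta):x\in A^\pm\}$ converge locally to closed sets $A^\pm_\infty$. Put
\[
h_+(\xi)=\inf\{\zeta:(\xi,\zeta)\in A^+_\infty\},\qquad h_-(\xi)=\sup\{\zeta:(\xi,\zeta)\in A^-_\infty\}.
\]
The functions $\pm h_\pm$ are lower semicontinuous and at least $-(1+|\xi|)^{3/2}$. Also $h_+(0)\le0$.

\emph{Step 1: sliding.} Fix a small $\e>0$. Apply Lemma \ref{barrier} with
\[
\delta=\e^2,\qquad\rho=\e l^2/\theta,\qquad\rho\ll R\ll l^3/\theta^2 .
\]
We consider centers $p$ with $p'/l$ in a fixed bounded set. By \eqref{flat}, $B_R(-2Re_n)$ misses $A^+$, so $(p',-2R)$ is admissible by \eqref{fl}. Raise this center until the first contact, and call its height $F(p')$. Since $0\in A^+$, we have $F+\rho\le C\theta$.

A contact point $x$ for $p=(p',F(p'))$ lies in $B_{3R}$, at bounded distance from $A^+$. There $\theta(1+|x|/l)^{3/2}=o(|x|+l)$. So \eqref{flat} and \eqref{contact} give
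\[
-C\theta(1+|x'|/l)^{3/2}\le x_n\le F(p')+\rho+C-\frac{|x'-p'|^2}{3\rho}.
\]
Hence $|x'|\le Cl$ and $|x_n|+|F+\rho|\le C\theta$. The direction of $x-p$ tends to $e_n$.

Define $\rho_*=\rho+O(1)$ by $\psi(\rho_*,0)=\tau_+$. The open balls of radius $\rho_*$ with admissible centers miss $A^+$. By \eqref{contact}, near $x$ there is a point of $A^+$ within $o(1)$ of $\partial B_{\rho_*}(p)$. As $\inf\theta>0$, we conclude that, locally uniformly,
\begin{equation}\label{moreau}
\frac{F(l\xi)+\rho_*}{\theta}\ \longrightarrow\ h_+^\e(\xi):=\min_\eta\Big(h_+(\eta)+\frac{|\eta-\xi|^2}{2\e}\Big).
\end{equation}
The rescaled contact points accumulate at points $\eta$ where this minimum is attained.

\emph{Step 2: curvature of the graph of $F$.} Let $r=|x-p|$. No center in $B_r(x)$ is admissible. So the lower hemisphere of this ball touches $F$ from above at $p'$, and $F$ is semiconcave.

Suppose that a smooth graph touches $F$ from below at $p'$. Let $\nu$ be its upward normal, and let $\lambda_i$ be the eigenvalues of $D\nu'$. After lowering its Hessian slightly, we have $1+r\lambda_i>0$. Then the local distance $d$ to this graph is smooth near $x$, and $v\le\psi(d,y)$ there, with contact over $x$. Since $\Delta_a[\psi(d,y)]=(\Delta d-\kappa(d))\psi_r$, the strong maximum principle gives
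\begin{equation}\label{curv}
\sum_{i=1}^{n-1}\frac{\lambda_i}{1+r\lambda_i}=\Delta d(x)\ge-\frac\delta\rho .
\end{equation}
In particular $\sum\lambda_i\ge-\e\theta/l^2$. In the limit, $\Delta h_+^\e\le\e$ in the viscosity sense. Since $h^\e_+\uparrow h_+$ as $\e\downarrow0$, the function $h_+$ is superharmonic, and finite almost everywhere. Symmetrically, using any fixed point of $A^-$ in place of $0$, the function $h_-$ is subharmonic and finite almost everywhere.

By Alexandrov's theorem, \eqref{curv} holds almost everywhere for $F$ itself. It implies $\sum(1+r\lambda_i)^{-1}\le n-1+2\delta$, and hence $\prod(1+r\lambda_i)\ge e^{-2\delta}$. Put
\[
r_0=\rho-T-2<r,\qquad \Phi(p')=p'+r_0\nu'(p').
\]
Then $\Phi(p')=x'+o(1)$, and the Jacobian of $\Phi$ is at least $e^{-2\delta}-o(1)$. Moreover $\Phi$ is injective. Indeed, a ball of radius $r_0$ lowered along the vertical line over $\Phi(p')$ first meets the graph of $F$ at $p$, and only there. By the area formula,
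\begin{equation}\label{area}
|\Phi(lE)|\ge(e^{-2\delta}-o(1))\,l^{n-1}|E|\qquad\text{for compact }E\subset\R^{n-1}.
\end{equation}

\emph{Step 3: $h_+\ge h_-$.} Let $s_\pm\in\R$, and let $E\subset\{h_+\le s_+,\ h_-\ge s_-\}$ be compact with $|E|>0$. By \eqref{moreau}, $\Phi(lE)/l$ eventually lies within $C\sqrt\e$ of $E$, with $C$ independent of $\e$. The same is true for the barriers of the lower gap. Fix $\e$ small. By \eqref{area}, the two images have a common part $Y$ with $|Y|\ge l^{n-1}|E|/2$.

On each vertical line over $Y$ we find heights $t_\pm=O(\theta)$ at which $u=\tau_\pm$, with
\[
t_+\le(s_++o(1))\theta,\qquad t_-\ge(s_--o(1))\theta .
\]
Around $t_+$ and $t_-$, uniformly on $Y$, the solution converges to layers that increase in $x_n$, for the upper and the lower gap respectively. If $t_+-t_-$ stays bounded on some sequence of lines, the two limits are the same layer. Then the gaps are equal and $t_+-t_-\to0$. Since a set $E$ as above exists for suitable $s_\pm$, this proves that $\theta\to\infty$ when the gaps are different.

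Suppose now that $h_+<h_-$ on a set of positive measure. Then we can take $s_+<s_-$, and so $t_--t_+\to+\infty$ uniformly on $Y$. Let $E\subset B'$, an open ball in $\R^{n-1}$. For small $\eta>0$, choose a smooth domain $D\Supset B'\times(-\eta,\eta)$ with $\Per(D)\le2|B'|+C\eta$. Consider the function $\max\{v,\phi_l\}$ of \eqref{upper}.

On every vertical line over $lB'$ it equals $M$ at both ends, and by \eqref{fl} it tends to $\alpha$ at height $-\eta l/2$. So it makes at least two transitions. Over $Y$ it makes at least four, because it is close to $M$ just above $t_+$ and close to $\alpha$ just below $t_-$. Lemma \ref{oned}(i) and \eqref{upper} give $2|B'|+|E|\le2|B'|+C\eta$. This is false for small $\eta$.

\emph{Step 4: conclusion.} We have $h_-(0)\ge0$, because either $0\in A^-$ or $\theta\to\infty$. So the nonnegative superharmonic function $h_+-h_-$ vanishes at $0$, hence everywhere. Thus $h_+=h_-$ is harmonic, vanishes at $0$, and is bounded in modulus by $(1+|\xi|)^{3/2}$. It equals $b\cdot\xi$, with $|b|\le2^{3/2}$.

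Let $\tilde\omega$ be the direction of $(-\theta b/l,1)$. On $A^\pm$ we have $\pm\tilde\omega\cdot x\ge-o(\theta)$ for $|x|\le l$. By \eqref{flat}, $\pm\tilde\omega\cdot x\ge-6\theta(|x|/l)^{3/2}$ for $|x|\ge l$. Since $6\cdot200^{-3/2}<1/400$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
We may assume that $v$ is nonconstant, so that \eqref{H} holds.

Suppose first that \eqref{gaps} holds. If $\Theta\not\equiv0$, Propositions \ref{blow} and \ref{improve} give $\Theta(200\,l)\ge400\,\Theta(l)>0$ for all large $l$. This contradicts $\Theta(l)=o(l)$. So $\Theta\equiv0$, and Proposition \ref{improve} with $\theta=1$ shows that the two gaps are equal. Then $\Theta\equiv0$ says that $\{u=\tau_+\}$ is a hyperplane. As $\tau_+\in(m,M)$ is arbitrary, the level sets of $u$ are disjoint hyperplanes. So $u$ is one-dimensional, and so is $v$.

If $(m,M)$ contains no well, then \eqref{gaps} holds. If it contained one, Proposition \ref{reduce} would give a solution satisfying \eqref{H} and \eqref{gaps} with different gaps, and nondecreasing in $x_n$ when $v$ is monotone. We have just excluded this.
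\end{proof}

\section{Stable solutions in dimension three}

Let $f$ be of double-well type and $n=3$. Bounded solutions satisfy $|v|\le1$, and all their $x$-derivatives are uniformly bounded. By \cite[Theorem 1.3]{CMV}, the one-dimensional stable solutions are $\pm1$ and the layers from $-1$ to $1$. The layer $g$ is unique up to translation, by the sliding method, since $f'(\pm1)<0$.

We suppose that $v$ is stable and not one-dimensional, and seek a contradiction. We write $N_r(A)$ for the $r$-neighborhood of $A\subset\R^3$.

\subsection{Two forms of the stability inequality}
Put $w=|\nabla_xv|$ and $\nu=\nabla_xv/w$. Define a measure $\lambda$ on the slab and a measure $\mu$ on $\R^3$ by
\[
d\lambda=y^aw|\nabla\nu|^2dx\,dy,\qquad \mu(U)=\int_{U\times(0,1)}w\,d\lambda,
\]
where $\nabla$ is the gradient in $(x,y)$. If $\Psi$ is convex and positively $1$-homogeneous, then $\Psi(\nabla_xv)$ is a supremum of solutions of the linearized problem, hence a subsolution. For $w$ we have more precisely $\operatorname{div}(y^a\nabla w)\ge\lambda$. Testing stability with $\eta(x)w$ gives the Sternberg--Zumbrun inequality \cite{SZ}
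\begin{equation}\label{SZ}
\int\eta^2d\mu\le\int y^aw^2|\nabla\eta|^2\le C\int_{\R^3}|\nabla\eta|^2dx .
\end{equation}

Let $c_0=\frac12\min|f'(\pm1)|$, $q=(f'(u)+c_0)_+$ and $s=q\,|\nabla u|$. Let $\Gr$ be the Green operator of the form
\[
Q_0(\xi)=\int y^a|\nabla\xi|^2+\int_{\{y=0\}}(q-f'(u))\,\xi^2 .
\]
It acts on measures in the slab and on functions of $x$, which we view as sources on $\{y=0\}$. It is symmetric and preserves positivity. Since $q-f'(u)\ge c_0$, there is a positive supersolution of the form $\chi(y)\sum_i\cosh(cx_i)$. So a subsolution for $Q_0$ that is at most $1$ in $C_r(x)$ is at most $Ce^{-cr}$ over $x$. In particular $\Gr$ is exponentially localized, and $w\le\Gr s$.

For $\zeta=\Gr(q\xi)$, stability gives $\int q\zeta^2\le Q_0(\zeta)=\int q\xi\zeta$. By the Cauchy--Schwarz inequality, $\int q\xi\zeta\le\int q\xi^2$. Take $\xi=\eta|\nabla u|$, and let $\pi$ be the symmetric measure on $\R^3\times\R^3$ defined by $\pi(U\times V)=\int_Us\,\Gr(s1_V)\,dx$. We obtain
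\begin{equation}\label{BS}
\iint\eta(x)\eta(z)\,d\pi\le\int\eta^2s\,|\nabla u|\,dx
\end{equation}
for bounded measurable $\eta$ with compact support. Only the values of $\eta$ on $\supp q$ enter here.

\subsection{The level set and its bad points}
A stable solution with $u\ge z_0$ is identically $1$. Otherwise a limit of its translates attains an infimum in $[z_0,1)$. By the strong maximum principle this limit is the constant $z_0$, which is unstable. Similarly $u\le z_0$ forces $u\equiv-1$.

By compactness, there are $T_0,c_1>0$ such that $u$ takes both values $z_0\pm c_1$ within distance $T_0$ of any point of $\supp q$. Choose a regular value $\tau$ of $u$ close to $z_0$. Put $\Sigma=\{u=\tau\}$ and normalize $g(0,0)=\tau$. Then
\begin{equation}\label{core}
\emptyset\ne\Sigma\subset\supp q\subset N_{T_0}(\Sigma),\qquad \int_{B_{T_0+1}(z)}s\ge c\quad\text{for }z\in\Sigma .
\end{equation}

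We fix, in this order, a small $\e$, a large $T$, a large $L$ and a small $\delta$. Call $z\in\Sigma$ \emph{good} if, for some unit vector $\omega$, the difference $v-g(\omega\cdot(x-z),y)$ and its first two $x$-derivatives are smaller than $\delta$ on $\overline{C_{1/\delta}(z)}$. Otherwise call $z$ \emph{bad}. For small $\delta$ there are bad points. By analyticity, a solution for which $\mu$ vanishes on a ball is one-dimensional. So compactness gives $\mu(B_1(z))\ge c$ at bad points.

At good points,
\begin{equation}\label{osc}
|\nabla_\Sigma\nu(z,0)|^2\le C\mu(B_1(z)),\qquad \Big(\operatorname*{osc}_{C_{T+1}(z)}\nu\Big)^2\le C_T\,\mu(B_{T+2}(z)).
\end{equation}
Indeed, $w$ is bounded below on these cylinders. By Poincar\'e's inequality, $\mu$ controls the squared $L^2$ distance of $\nu$ from a fixed unit vector. The components of $\nabla_xv$ orthogonal to that vector solve the linearized problem, and local estimates give \eqref{osc}.

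For a good point $z$, consider the graphs in $\Sigma$ through $z$, over discs centered at $z$ in the tangent plane, that consist of good points with $|\nu-\nu(z,0)|<1/100$. Let $\varrho(z)\le\infty$ be the supremum of the radii, and let $\Gamma_z$ be the closure of the maximal graph. For bad $z$ put $\varrho(z)=0$ and $\Gamma_z=\{z\}$. If $\varrho(z)<\infty$, then
\begin{equation}\label{mass}
\mu(N_1(\Gamma_z))\ge\frac{c}{\log(2+\varrho(z))}.
\end{equation}
This is clear if $\Gamma_z$ contains a bad point. Otherwise $\nu$ is uniformly Lipschitz on $\Gamma_z$ and oscillates by $1/100$ there. The capacity bound in two dimensions gives $\int_{\Gamma_z}|\nabla_\Sigma\nu|^2\ge c/\log(2+\varrho)$, and \eqref{osc} applies.

Write $\B_t=\{z\in\Sigma:\varrho(z)\le t\}$. The proof of the next lemma is taken from \cite{CFFS,CFFFS}.

\begin{lemma}\label{cluster}
For all $h,R\ge1$, the set $N_{5R}(\B_h)$ has a bounded component.
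\end{lemma}

\begin{proof}
Otherwise \eqref{mass} and \eqref{SZ} give $ct\le\mu(B_t(z))\le Ct$ for $z\in\B_h$ and $t\ge t_0$, with constants depending on $h,R$. Hence $N_t(\B_h\cap B_S)$ has volume at most $CSt^2$ for $t_0\le t\le S$. In \eqref{SZ}, use a logarithmic cutoff of the distance to $\B_h\cap B_S$, between $t_0$ and $S$. This gives $cS\le CS/\log S$, which is false for large $S$.
\end{proof}

The following lemma is the key point: the neighboring sheets can be discarded.

\begin{lemma}\label{sheet}
Let $x\in\supp q$, and let $z$ be a nearest point of $\Sigma$. Suppose that $\dist(x,\B_t)\ge t$, with $t$ large. Then, with $\Gamma=\Gamma_z\cap B_{t/2}(z)$,
\[
w\le\Gr\big(s1_{N_{T_0}(\Gamma)}\big)-\Gr\big(\lambda1_{C_L(x)}\big)+Ce^{-ct}\qquad\text{at }(x,0).
\]
\end{lemma}

\begin{proof}
Put $\omega=\nu(z,0)$ and $r=c_*t$, with $c_*$ a small absolute constant. Through every point of $\Sigma\cap B_{3r}(x)$ passes an almost flat graph of radius $t$. These graphs cannot cross $\Gamma_z$, so their normals are within $1/5$ of $\pm\omega$. Hence $\Sigma\cap B_{2r}(x)$ lies in a family of ordered graphs over $\omega^\perp$, all of which meet the axis $x+\R\omega$ inside $B_{3r}(x)$. Their orientations alternate, because $u-\tau$ changes sign at each crossing. Let $U$ be the part of $B_r(x)$ between the two neighbors of $\Gamma$, with no restriction on a side that has no neighbor.

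Let $\Psi(p)$ be the distance from $p$ to the convex cone of vectors that make an angle at most $\pi/4$ with $-\omega$. Then $\Psi(p)=|p|$ if $p$ makes an angle at most $\pi/4$ with $\omega$. All the graphs consist of good points. So $\Psi(\nabla_xv)=w$ within distance $2L$ of $\Gamma$, and $\Psi(\nabla_xv)=0$ within distance $2L$ of its neighbors.

Therefore $\phi=\Psi(\nabla_xv)1_U$ is a subsolution of the linearized problem in $C_r(x)$. It equals $w$ on $C_L(x)$, and $q\phi\le s1_{N_{T_0}(\Gamma)}$ on $\{y=0\}$. It follows that
\[
\phi-\Gr\big(s1_{N_{T_0}(\Gamma)}\big)+\Gr\big(\lambda1_{C_L(x)}\big)
\]
is a subsolution for $Q_0$ in $C_r(x)$. It is bounded, since $\Gr\lambda\le\Gr s$. So it is at most $Ce^{-cr}$ at $(x,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $R\to\infty$, and put $h=(\log R)^2$ and $\ell=(\log h)^2$. Constants do not depend on $R$.

\emph{Step 1: a cluster and an intrinsic distance.} By Lemma \ref{cluster}, there is a nonempty bounded set $\B\subset\B_h$ at distance at least $10R$ from the rest of $\B_h$. Put
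\[
V=\bigcup_{z\in\B}N_1(\Gamma_z),\qquad \mathcal M=\mu(V)\in(0,\infty),\qquad \mathcal N=\ell^4\mathcal M .
\]
Choose a maximal set $Y\subset\B$ for which the sets $N_1(\Gamma_z)$, $z\in Y$, are disjoint. By \eqref{mass}, $\#Y\le C\mathcal M\log h$, and $\B\subset N_{Ch}(Y)$. In the same way, $\B\cap\B_\ell$ is covered by $C\mathcal M\log\ell$ balls of radius $C\ell$. So the set
\[
A=N_{3\ell}\big(Y\cup(\B\cap\B_\ell)\big)
\]
is covered by $C\mathcal N$ unit balls.

Take a smooth function with bounded first and second derivatives, equal to $1$ on $A$ and to $0$ outside $N_1(A)$. All points of $\Sigma\cap N_1(A)\setminus A$ are good. By the coarea formula, some superlevel set $\Omega\subset\Sigma$ of this function is a compact smooth domain whose boundary has length and total curvature at most $C\mathcal N$. By Fenchel's theorem, $\partial\Omega$ has at most $C\mathcal N$ components.

Replace $\Omega$ by an abstract compact connected surface $\tilde\Omega$ with the same boundary, and extend the metric smoothly so that $\operatorname{diam}\tilde\Omega<1$. On the resulting complete surface, let $\rho$ be the maximum of $1$ and the distance from a point $o\in\tilde\Omega$. Set $\rho=1$ on $\Omega$, and $\rho=\infty$ on the components that are not reached. Then $\rho$ is $1$-Lipschitz along $\Sigma$, and $\rho\ge\dist(\cdot,\Omega)$. Extend $\rho$ to $\R^3$ through a measurable nearest point map.

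By the maximality of $Y$, we have $\rho\le Ch$ on $N_L(V)$. Here we use that two nearby points of $\Sigma$ in this region either lie on one good sheet or both lie in $\Omega$.

\emph{Step 2: stability sheet by sheet.} Consider the symmetric set
\[
\mathcal O=\{(x,z):|\rho(x)-\rho(z)|\le2|x-z|+4T_0\},
\]
where both values of $\rho$ are required to be finite, and its sections $\mathcal O_x$. For $x\in\supp q$ with $\rho(x)\le R$ we claim that
\begin{equation}\label{point}
w\le\Gr(s1_{\mathcal O_x})-\Gr(\lambda1_{C_L(x)})+Ce^{-ct}\qquad\text{at }(x,0),
\end{equation}
where $t=h$ if $\dist(x,\B)\ge h$, and $t=\ell$ otherwise. This follows from Lemma \ref{sheet}, unless $\dist(x,\B\cap\B_\ell)<\ell$. In that case $\rho=1$ on $B_\ell(x)\cap\supp q$, and \eqref{point} follows from $w\le\Gr s-\Gr\lambda$.

The integral in $x$ of the error term is at most $C\,\#Y\,(R^3e^{-ch}+h^3e^{-c\ell})=o(\mathcal M)$. Let $0\le\eta\le1$ vanish where $\rho>R$. Insert \eqref{point} in \eqref{BS}, discard the pairs outside $\mathcal O$, and use the symmetry of $\Gr$ and of $\mathcal O$. We get
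\begin{equation}\label{key}
\int\Gr\big(\eta^2s1_{B_L(z)}\big)(z,y)\,d\lambda(z,y)\le\frac12\iint_{\mathcal O}(\eta(x)-\eta(z))^2d\pi+o(\mathcal M).
\end{equation}

\emph{Step 3: quadratic area growth.} Let $r_0\le r\le\sqrt R$, where $r_0$ is a large constant. Put
\[
\eta=(e^{-\rho/r}-e^{-R/r})_+,\qquad \Sigma'=\{z\in\Sigma\setminus\Omega:\rho\le R\},\qquad I=\frac1{r^2}\int_{\Sigma'}e^{-2\rho/r},
\]
and $\sigma_0=\iint y^ag_t^2\,dt\,dy$. All points of $\Sigma'$ are good. In this step, the contributions of $N_{T_0}(\Omega)$ and of the constant $e^{-R/r}$ are $O(\mathcal N)$. The constants that multiply $\e$ depend only on $a$ and $f$.

We first bound the right side of \eqref{key}. Pairs in $\mathcal O$ with $|x-z|>L$ contribute at most $\e I+C\mathcal N$, by exponential decay. For the other pairs, $|\rho(x)-\rho(z)|\le|x'-z'|+o_\delta(1)$, where primes denote projection on the tangent plane at the point nearest to $x$.

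As $\delta\to0$, $\Gr$ and $s$ converge locally to their analogues $\Gr_0$ and $s_0$ for the flat layer. There $\Gr_0s_0=g_t$, and therefore
\[
\Gr_0(|z'|^2s_0)=|z'|^2g_t+4\,\Gr_0(y^ag_t\,dx\,dy).
\]
Set $z'=0$, multiply by $s_0$ and integrate in $t$. By symmetry the result is $4\sigma_0$. This is the integral of $|x'-z'|^2$ against $\pi$, per unit area of the flat layer. So the right side of \eqref{key} is at most $(2\sigma_0+C\e)I+C\mathcal N$.

On the left side, over $\mathcal T=N_{T+2}(\Sigma')$ we have $\Gr(s1_{B_L(z)})\ge w-Ce^{-cL}\ge(1-\e)w$. Also $e^{-\rho/r}$ is almost constant on $B_L(z)$. Hence
\begin{equation}\label{tube}
\int_{\mathcal T}\eta^2d\mu\le(2\sigma_0+C\e)I+C\mathcal N .
\end{equation}

Next we compare $\mu$ with the Gauss curvature $K$ of $\Sigma$. For $|t|\le T$, let $K_{t,y}\,dA$ be the pullback of the area form of $S^2$ under the map $z\mapsto\nu(z+t\nu(z,0),y)$. Then $K_{0,0}=K$, and $|K_{t,y}|\le(\frac12+\e)|\nabla\nu|^2$ at the corresponding point.

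The derivatives of these maps are $o_\delta(1)$. So the geodesic homotopy and \eqref{osc} give $(K_{t,y}-K)dA=d\vartheta$, where $|\vartheta(z)|\le o_\delta(1)\,\mu(B_{T+2}(z))^{1/2}$. By Stokes' theorem and Young's inequality,
\[
\Big|\int_{\Sigma'}(K_{t,y}-K)\eta^2\Big|\le\e I+\e\int_{\mathcal T}\eta^2d\mu+C\mathcal N .
\]
Average in $(t,y)$ with the weight $y^ag_t^2$. Its mass on $\{|t|\le T\}$ is at least $\sigma_0-\e$, and $g_t^2\le(1+\e)w^2$ at the corresponding points. With \eqref{tube} we obtain
\begin{equation}\label{weak}
-\int_{\Sigma'}K\eta^2\le(1+C\e)I+C\mathcal N\le2I+C\mathcal N .
\end{equation}

We now use the Fiala--Hartman inequality \cite{Ha}, \cite[Chapter 4]{SST}. On a complete surface, the length $\Lambda(t)$ of the boundary of the geodesic ball $D_t$ satisfies $\Lambda'\le2\pi\chi(D_t)-\int_{D_t}K$ in the sense of distributions. Take the balls centered at $o$, with $t>1$. Each component of $D_t\setminus\tilde\Omega$ meets $\partial\Omega$ and has Euler characteristic at most $1$. The Gauss--Bonnet formula for $\tilde\Omega$ therefore gives
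\[
\Lambda'(t)\le C\mathcal N-\int_{D_t\setminus\tilde\Omega}K .
\]
Regard $\eta$ as a function of $t=\rho$, and test with $-(\eta^2)'\ge0$. Cutting this function off in $1<t<2$ costs $C\mathcal N$. We find
\[
4I-C\mathcal N\le\int_2^R(\eta^2)''\Lambda\,dt\le C\mathcal N-\int_{\Sigma'}K\eta^2 .
\]
By \eqref{weak}, $I\le C\mathcal N$. Consequently
\begin{equation}\label{quad}
|\{x\in\supp q:\rho(x)\le r\}|\le C\mathcal Nr^2\qquad\text{for }1\le r\le\sqrt R .
\end{equation}

\emph{Step 4: conclusion.} In \eqref{key} take $\eta=1$ for $\rho\le R^{1/4}$, $\eta=0$ for $\rho\ge R^{1/2}$, and $\eta$ affine in $\log\rho$ in between. On $\mathcal O$,
\[
|\eta(x)-\eta(z)|\le\frac{C(1+|x-z|)^2}{\rho(x)\log R}.
\]
By symmetry we need only consider $\rho(x)\le\sqrt R$. So \eqref{quad} bounds the right side of \eqref{key} by $C\mathcal N/\log R+o(\mathcal M)$. This is $o(\mathcal M)$, because $\ell^4\le C(\log\log R)^8$.

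On the other hand, $\eta=1$ on $N_L(V)$. By \eqref{core}, $\Gr(s1_{B_L(z)})(z,y)\ge c\ge c'w$ for $z\in V$. So the left side of \eqref{key} is at least $c'\mathcal M$. This contradiction proves the statement for $n=3$.

For $n=4$, the limit profiles of a bounded monotone solution are stable solutions with $n=3$. They are one-dimensional, and Theorem \ref{B} applies. \qed

\section{A nonplanar minimizer in dimension eight}

\begin{proof}[Proof of Theorem \ref{D}]
A minimizer stays a minimizer when dummy variables are added, so let $n=8$. Write $x=(\xi,\zeta)\in\R^4\times\R^4$, $r=|x|$ and $x^*=(\zeta,\xi)$.

\emph{Step 1: mean convex hypersurfaces.} Let $p=(|\zeta|^2-|\xi|^2)/r^2$, $k=7/2$ and $\Phi=r^kp$. A computation in polar coordinates gives
\[
\operatorname{div}\frac{\nabla\Phi}{|\nabla\Phi|}=\frac pr\cdot\frac{(7k-16)k^2p^2+4(k-3)(4-k)(1-p^2)}{\big(k^2p^2+4(1-p^2)\big)^{3/2}} .
\]
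So the smooth hypersurface $\Gamma_\lambda=\{\Phi=\lambda^k\}\subset\{r\ge\lambda\}$ has mean curvature $H$ comparable to $\lambda^{7/2}r^{-9/2}$. Extend $H$ to a positive function $h=\lambda^{-1}h_1(x/\lambda)$ on $\R^8$, comparable to $\lambda^{7/2}(\lambda+r)^{-9/2}$, with $|\nabla^jh|\le Ch(\lambda+r)^{-j}$.

For $r\gg\lambda$, $\Gamma_\lambda$ is a graph over the Simons cone $\Gamma_0$, of height comparable to $r^2h$, with the corresponding bounds on derivatives. Let $S_j$ be the sum of the $j$-th powers of the principal curvatures. Since $S_3=0$ on the cone, $S_3=O(hr^{-2})$. Let $d=d_\lambda$ be the signed distance to $\Gamma_\lambda$, positive where $\Phi<\lambda^k$. For large $\lambda$, in the tube $\{|d|\le2\sqrt r\}$,
\[
\Delta d=-H-dS_2-d^2S_3-d^3S_4+O(d^4r^{-5}),
\]
with the coefficients evaluated at the nearest point of $\Gamma_\lambda$.

\emph{Step 2: supersolutions.} Let $g$ be the odd layer. It converges exponentially to $\pm1$. For functions with $\phi_y|_{y=1}=0$, put
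\[
\mathcal L\phi=\big(\Delta_a\phi,\ (y^a\phi_y+f'(g)\phi)|_{y=0}\big).
\]
The associated quadratic form is nonnegative and coercive at infinity, and its kernel is spanned by $g_t>0$. By the Fredholm alternative and the maximum principle, $\mathcal L\phi=(A,B)$ has a solution that converges exponentially as $t\to\pm\infty$, provided the data do so and
\[
\iint y^aAg_t\,dt\,dy+\int Bg_t(t,0)\,dt=0 .
\]
Odd data satisfy this condition. So there are odd, exponentially decaying functions with
\begin{gather*}
\mathcal Lg_1=(tg_t,0),\qquad\mathcal Lg_2=(t^3g_t,0),\qquad\mathcal Lg_3=(-g_1,0),\\
\mathcal Lg_4=\big(t\,\partial_tg_1,\,-\tfrac12f''(g)g_1^2\big).
\end{gather*}
For a suitable $c_0>0$ we can also solve $\mathcal Lg_0=(g_t-c_0,-c_0)$. As $t\to\pm\infty$, $g_0$ tends to a function $\chi(y)$, which is positive because $f'(\pm1)<0$.

In the tube define
\[
w_\lambda=g+S_2g_1+S_4g_2+(\Delta_{\Gamma_\lambda}S_2)g_3+S_2^2g_4+hg_0,
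\]
with all profiles evaluated at $(d,y)$. For $\sqrt r\le|d|\le2\sqrt r$, interpolate with $\operatorname{sign}d+h\chi$, and use this last expression outside the tube. The terms of order $r^{-2}$ and $r^{-4}$ cancel, and $hg_t$ cancels $-Hg_t$ up to $O(h/r)$. In the tube we are left with
\[
\big(\Delta_aw_\lambda,\ (y^a\partial_yw_\lambda+f(w_\lambda))|_{y=0}\big)=-c_0h\,(1,1)+O(r^{-5}+h/\lambda).
\]
Here $r^{-5}\le Ch\lambda^{-4}$. Outside the tube the same identity holds with error $O(h/\lambda)$.

So for $\lambda\ge\lambda_0$ the functions $w_\lambda$ form a continuous family of strict supersolutions. Their lower limit at infinity is $-1$, and $f\ge0$ on $(-\infty,-1]$. The maximum principle gives $w_\lambda>-1$. Also $w_\lambda>1$ on $\overline{C_R}$ when $\lambda\ge4R$.

\emph{Step 3: boundary data.} Define $w_0$ on $\{r=R\}$ by the same formula for the cone, with $h=0$. It is odd under $x\mapsto x^*$. We claim that $w_\lambda>w_0$ on $\{r=R\}$, for large $R$ and $\lambda_0\le\lambda\le4R$.

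This is clear outside both tubes, since $d_\lambda\ge d_0$. In either tube, $d_\lambda-d_0\ge cR^2h$. The cutoffs change $w_\lambda-w_0$ by $O(e^{-c\sqrt R})=o(h)$. The terms containing $g_1,\dots,g_4$ differ by at most
\[
Ch\big(e^{-c|d_\lambda|}+e^{-c|d_0|}\big).
\]
Indeed, if $R^2h\ge1$, each of them obeys this bound. If $R^2h\le1$, then $d_\lambda-d_0\le CR^2h$, and their coefficients differ by $O(h/R)$.

If $|d_\lambda|$ and $|d_0|$ both exceed a large constant, the term $hg_0\ge ch$ dominates these errors. Otherwise $g(d_\lambda,y)-g(d_0,y)\ge c\min\{1,R^2h\}$, which is much larger than $h$. This proves the claim.

\emph{Step 4: the minimizer.} Let $v_R$ minimize $\E(\cdot,B_R)$ with lateral data $w_0$ truncated to $[-1,1]$. Then $|v_R|\le1$, and the data lie strictly below $w_\lambda$ for every $\lambda\ge\lambda_0$. Decreasing $\lambda$ from $4R$ to $\lambda_0$, the strong maximum principle gives $v_R\le w_{\lambda_0}$. The same argument applies to $-v_R(x^*,y)$. As $R\to\infty$ we obtain a minimizer $v$ with
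\[
-w_{\lambda_0}(x^*,y)\le v(x,y)\le w_{\lambda_0}(x,y).
\]
Hence $u(lx)\to\operatorname{sign}(|\xi|-|\zeta|)$ as $l\to\infty$, for $x\notin\Gamma_0$. So $v$ is not one-dimensional.
\end{proof}

\end{document}
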